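\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\cL}{\mathcal L}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\g}{\gamma}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof that caustics by reflection\\ in an ellipse have four cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Light leaves a non-focal point inside an elliptic mirror and, after $n$ reflections, envelops a caustic $\Gamma_n$. Bor, Spivakovsky and Tabachnikov located four cusps of $\Gamma_n$. For a circular mirror they also showed that these cusps are ordinary and that there are no others. We derive both theorems from one identity, proved by differentiating the equation of a ray twice. The argument does not distinguish circles from other ellipses, so it also proves their conjecture that $\Gamma_n$ always has exactly four cusps, all ordinary.
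\end{abstract}

\section{Introduction and statement of results}\label{sec:intro}

Jacobi asserted in his lectures on dynamics \cite{Ja} that the first envelope of the geodesics leaving a non-umbilic point of a triaxial ellipsoid has four cusps. Itoh and Kiyohara proved this in 2004 \cite{IK}, and Sinclair's experiments \cite{Si} suggest the same count for the later envelopes.

When the ellipsoid is flattened, its geodesics become billiard trajectories in an ellipse. More generally, let $O$ be a light source inside a smooth strictly convex closed mirror $C$. The rays from $O$ that have been reflected $n$ times envelop a curve $\Gamma_n\subset\RP^2$, the $n$-th \emph{caustic by reflection}. Bor and Tabachnikov \cite{BT} showed that for generic $O$ it has at least four cusps. They also proposed a billiard analogue of Jacobi's assertion, which was sharpened in \cite{BST} as follows.

\begin{conjecture}\label{conj}
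For a non-focal source inside an ellipse, each $\Gamma_n$, $n\geq1$, has precisely four cusps, and they are ordinary.
\end{conjecture}

For $n=1$ the count goes back to Bruce, Giblin and Gibson \cite{BGG}. Uskova \cite{Us} recently proved the full $n=1$ statement using complex billiards and the Pl\"ucker formulas. For general $n$, Bor, Spivakovsky and Tabachnikov \cite{BST} proved two theorems, and the purpose of this note is to give one short proof of both. The first locates four cusps.

\begin{theorem}\label{thm:one}
Let $C$ be an ellipse, $O$ an interior point other than a focus, and $n\geq 1$. Denote by $E$ and $H$ the ellipse and the hyperbola through $O$ confocal with $C$. Each of the four rays that touch $E$ or $H$ at $O$ touches the same conic after $n$ reflections, and the new point of contact is a cusp of $\Gamma_n$.
\end{theorem}

The second theorem of \cite{BST} is Conjecture \ref{conj} for a circle. Our proof gives it for every ellipse.

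\begin{theorem}\label{thm:two}
Under the hypotheses of Theorem \ref{thm:one}, the caustic $\Gamma_n$ has exactly four cusps, all of them ordinary, and is immersed elsewhere. Thus Conjecture \ref{conj} is true.
\end{theorem}

To our knowledge this is new when $n\geq 2$ and $C$ is not a circle.

\begin{remark}\label{rem:conv}
The statements are understood as in \cite{BST}.
\begin{enumerate}
\item[(a)] If $O$ is on an axis of $C$, then one of $E,H$ degenerates and is replaced by that axis (both do, if $O$ is the center). For the two rays along the axis, Theorem \ref{thm:one} says that they yield cusps lying on it.
\item[(b)] Circles are allowed. The center is then the only focus, $E$ is the concentric circle through $O$, and $H$ is the line joining $O$ to the center.
\item[(c)] The caustic is parametrized by the initial direction of the ray, and cusps are counted by their parameter values. A cusp may lie at infinity. An asymptote touches its hyperbola at infinity.
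\end{enumerate}
\end{remark}

In \cite{BST}, Theorem \ref{thm:one} rests on the invariant area form, on Arnold--Liouville coordinates shared by all confocal tables, and on a comparison of 2-jets in three cases. The circle is then treated by separate calculations with 2-jets and 3-jets, with subcases for cusps at infinity.

We replace all this by one observation. Cusps are the zeros of a Wronskian $W$ attached to the family of rays, and $W\equiv0$ for the rays leaving $O$. \emph{Each reflection adds to $W$ a non-negative multiple of $\lambda'$}, the derivative along the family of the conserved quantity $\lambda$ of the elliptic billiard. The first multiple is positive. So, for every $n$, the function $W$ has the same zeros as $\lambda'$, with the same orders, and $\lambda'$ is a sinusoid of period $\pi$.

Several ingredients are borrowed. Studying cusps as inflections of the dual curve is the approach of \cite{BT,BST}. The three lemmas of Section \ref{sec:prelim} are classical. The one-reflection formula, Lemma \ref{lem:jump}, is essentially the derivative of the mirror equation of geometric optics; see \cite{BGG,Foc} for related cusp criteria for the first caustic, and \cite{Es} for higher-order equations of this type for refraction. Summing an aberration surface by surface is the idea behind the Seidel sums of lens design \cite[Chapter 5]{BW}. What we add is that, in an ellipse, the terms of the sum have a common factor and cannot cancel.

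Section \ref{sec:prelim} contains the background, with proofs. Section \ref{sec:proof} proves the two theorems. Section \ref{sec:misc} records two by-products.

\section{Preliminaries}\label{sec:prelim}

\subsection{Billiards in ellipses}

A \emph{ray} is an oriented line. It has coordinates $(\alpha,p)$ if its direction is $(\cos\alpha,\sin\alpha)$ and its equation is
\begin{equation}\label{eq:ray}
x\sin\alpha-y\cos\alpha=p.
\end{equation}
The mirror is the member $C=C_0$ of the confocal family
\[
C_\mu:\quad \frac{x^2}{a^2-\mu}+\frac{y^2}{b^2-\mu}=1,
\qquad 0<b\leq a,\quad \mu<a^2,\quad \mu\neq b^2 .
\]
Let $\cL$ be the set of rays meeting the interior of $C$. Reflection at the point where a ray leaves the table defines the billiard map $T:\cL\to\cL$. It is smooth because these rays cross $C$ transversally, and it is a diffeomorphism because trajectories can be reversed.

Orient $C$ counterclockwise. Write $s$ for its arc length, $\psi$ for the direction of its tangent, and $k=d\psi/ds>0$ for its curvature. At a point of reflection, the incoming and outgoing rays have directions
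\[
\alpha_-=\psi-\varphi,\qquad \alpha_+=\psi+\varphi,\qquad 0<\varphi<\pi .
\]
Define a function of a ray by
\[
\lambda=a^2\sin^2\alpha+b^2\cos^2\alpha-p^2 .
\]
It is a form of Joachimsthal's integral \cite[Chapter 4]{Ta}.

\begin{lemma}\label{lem:int}
For both the incoming and the outgoing ray,
\[
\lambda=(ab)^{2/3}\bigl(k^{-1/3}\sin\varphi\bigr)^2 .
\]
In particular, $\lambda$ is positive on $\cL$ and invariant under $T$.
\end{lemma}

\begin{proof}
Let the point of reflection be $(a\cos\tau,b\sin\tau)$, and write its $\tau$-derivative as $v(\cos\psi,\sin\psi)$. Then $k=ab/v^3$, and for $\alpha=\psi\pm\varphi$ we have
\begin{align*}
p&=a\sin\alpha\cos\tau-b\cos\alpha\sin\tau,\\
\pm v\sin\varphi=v\sin(\alpha-\psi)&=-a\sin\alpha\sin\tau-b\cos\alpha\cos\tau .
\end{align*}
Adding the squares gives $\lambda=v^2\sin^2\varphi$.
\end{proof}

\subsection{Families of rays and their envelopes}

A \emph{family of rays} is a smooth immersed curve $t\mapsto(\alpha(t),p(t))$. Primes always denote derivatives in $t$. Put
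\[
\ell=(-\sin\alpha,\ \cos\alpha,\ p),
\]
so that \eqref{eq:ray} reads $\ell\cdot(x,y,1)=0$. The vectors $\ell,\ell'$ are independent. The \emph{envelope} of the family is the curve $X(t)\in\RP^2$ determined by $\ell\cdot X=\ell'\cdot X=0$. The \emph{Wronskian} of the family is
\begin{equation}\label{eq:W}
W=\det(\ell,\ell',\ell'')=\alpha'p''-\alpha''p'+p\,(\alpha')^3 .
\end{equation}

An \emph{ordinary cusp} is a curve germ that a local diffeomorphism takes to $y^2=x^3$. We use the standard test: a plane curve has an ordinary cusp where its first derivative vanishes and its second and third derivatives are independent.

\begin{lemma}\label{lem:cusp}
The envelope is immersed where $W\neq0$, and it has an ordinary cusp at each simple zero of $W$.
\end{lemma}

\begin{proof}
A projective change of coordinates, a rescaling of $\ell$, or a change of parameter multiplies $W$ by a nowhere vanishing function. Working near one parameter value, we may therefore assume that the lines are $y=tx-f(t)$, with $t$ near $0$ and $f(0)=f'(0)=0$. Then $W=\pm f''$. The envelope is $(f',\,tf'-f)$, and its velocity is $(f'',\,tf'')$. If $f''$ has a simple zero at $0$, then $f=At^3+O(t^4)$ with $A\ne0$, and the envelope is $(3At^2+O(t^3),\ 2At^3+O(t^4))$.
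\end{proof}

\begin{lemma}\label{lem:contact}
A ray $\ell(t_0)$ of a family touches $C_\mu$ if and only if $\lambda(t_0)=\mu$. In that case, the point of contact is the envelope point $X(t_0)$ if and only if $\lambda'(t_0)=0$.
\end{lemma}

\begin{proof}
Let $Q=\operatorname{diag}(a^2-\mu,\,b^2-\mu,\,-1)$. Then
\[
\ell\cdot Q\ell=\lambda-\mu,\qquad 2\,\ell'\cdot Q\ell=\lambda' .
\]
The conic is $Y\cdot Q^{-1}Y=0$, and its tangent line at $Y$ is $Q^{-1}Y$. So $\ell$ touches it exactly when $\ell\cdot Q\ell=0$, and does so at the point $Q\ell$. This is the envelope point exactly when $\ell'\cdot Q\ell=0$ as well.
\end{proof}

\section{Proof of Theorems \ref{thm:one} and \ref{thm:two}}\label{sec:proof}

\subsection{One reflection}

When a family of rays is reflected in $C$, the point of reflection $(x,y)$ and the quantities $s,\psi,k,\varphi$ become functions of $t$.

\begin{lemma}\label{lem:jump}
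The Wronskians $W_-$ and $W_+$ of the incoming and outgoing families satisfy
\[
W_+-W_-=6\,k^{4/3}(s')^2\,\bigl(k^{-1/3}\sin\varphi\bigr)' .
\]
\end{lemma}

\begin{proof}
Take either family, so that $\alpha=\alpha_\pm=\psi\pm\varphi$ and $p=x\sin\alpha-y\cos\alpha$. Put $q=x\cos\alpha+y\sin\alpha$ and $m=s'\sin\varphi$. Since $(x',y')=s'(\cos\psi,\sin\psi)$,
\[
p'=\pm m+q\alpha',\qquad q'=s'\cos\varphi-p\alpha',
\]
and hence
\[
p''=\pm m'+q\alpha''+\alpha's'\cos\varphi-p\,(\alpha')^2 .
\]
On substituting in \eqref{eq:W}, the terms containing $p$ and $q$ cancel:
\[
W_\pm=\pm(\alpha_\pm'm'-\alpha_\pm''m)+(\alpha_\pm')^2s'\cos\varphi .
\]
Now subtract, using $\alpha_++\alpha_-=2\psi$ and $(\alpha_+')^2-(\alpha_-')^2=4\psi'\varphi'$, and then insert $\psi'=ks'$ and $m=s'\sin\varphi$:
\begin{align*}
W_+-W_-&=2(\psi'm'-\psi''m)+4\psi'\varphi's'\cos\varphi\\
&=2(s')^2(k\varphi'\cos\varphi-k'\sin\varphi)+4(s')^2k\varphi'\cos\varphi\\
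&=6(s')^2\bigl(k\varphi'\cos\varphi-\tfrac13k'\sin\varphi\bigr).
\end{align*}
This is the stated formula.
\end{proof}

We divided by neither $s'$ nor $\alpha'$. Envelope points on the mirror or at infinity therefore need no separate treatment.

\subsection{Counting the cusps}

Let $O=(x_0,y_0)$. The rays through $O$ form the family
\[
\g:\quad \alpha=t,\qquad p=x_0\sin t-y_0\cos t,\qquad t\in\mathbb R/2\pi\mathbb Z .
\]
Since $T$ is a diffeomorphism, $T^n\circ\g$ is also a family of rays. Its envelope is $\Gamma_n$; call its Wronskian $W_n$. Note that $W_0=p''+p=0$.

By Lemma \ref{lem:int}, the function $\lambda(t)$ is the same for all these families, and $k^{-1/3}\sin\varphi=(ab)^{-1/3}\sqrt{\lambda(t)}$ at every reflection. Let $s_j(t)$ and $k_j(t)$ be the arc length coordinate and the curvature at the $j$-th point of reflection. Summing Lemma \ref{lem:jump} over the $n$ reflections gives
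\begin{equation}\label{eq:main}
\boxed{\;W_n=\lambda'\cdot\frac{3}{(ab)^{1/3}\sqrt\lambda}\,\sum_{j=1}^n k_j^{4/3}\,(s_j')^2 .\;}
\end{equation}
Radial projection from the interior point $O$ is a diffeomorphism from $C$ to the circle of directions, so $s_1'$ never vanishes. Hence \emph{$W_n$ is $\lambda'$ times a smooth positive function.}

We compute $\lambda'$ on $\g$. With $c^2=a^2-b^2$,
\begin{equation}\label{eq:sin}
\lambda'(t)=(c^2-x_0^2+y_0^2)\sin2t+2x_0y_0\cos2t .
\end{equation}
The two coefficients vanish together only if $(x_0+iy_0)^2=c^2$, that is, only if $O$ is a focus. So $\lambda'$, and with it $W_n$, has exactly four zeros, all simple. By Lemma \ref{lem:cusp}, this proves Theorem \ref{thm:two}. \qed

\subsection{Locating the cusps}

We have just seen that the cusps are the points $\Gamma_n(t_0)$ with $\lambda'(t_0)=0$.

Suppose that $\g(t_0)$ touches a confocal conic $C_\mu$ at $O$. The envelope of $\g$ is the point $O$, so Lemma \ref{lem:contact} gives $\lambda(t_0)=\mu$ and $\lambda'(t_0)=0$. Thus $\Gamma_n(t_0)$ is a cusp. The same lemma, applied to $T^n\circ\g$, shows that the ray $T^n(\g(t_0))$ touches $C_\mu$ at $\Gamma_n(t_0)$.

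Suppose instead that $\g(t_0)$ runs along an axis, as in Remark \ref{rem:conv}; for a circle, take the $x$-axis through $O$. Then $x_0y_0=0$ and $\sin2t_0=0$, so $\lambda'(t_0)=0$ by \eqref{eq:sin}. The reflected ray stays on the axis, and so the cusp $\Gamma_n(t_0)$ lies on it. This proves Theorem \ref{thm:one}. \qed

\section{Miscellanea}\label{sec:misc}

\subsection{The circle}

In the unit circle we have $k=1$, $p=\cos\varphi$ and $\lambda=1-p^2$, and the tangent at the $j$-th point of reflection has direction $t+(2j-1)\varphi$. Put $\xi=-\varphi'=p'/\sqrt{1-p^2}$. Then $s_j'=1-(2j-1)\xi$, and \eqref{eq:main} becomes
\[
W_n=-6p\xi\sum_{j=1}^n\bigl(1-(2j-1)\xi\bigr)^2
=-2np\xi\,\bigl[(4n^2-1)\xi^2-6n\xi+3\bigr].
\]
The quadratic in brackets arises twice in \cite{BST}: once in excluding further cusps, and once in showing that the cusps on the diameter are ordinary. The authors point out the coincidence and leave it unexplained. The reason is that both statements amount to the non-vanishing of the same factor of $W_n$.

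\subsection{An exterior source}

Section 5.3 of \cite{BST} places $O$ outside $C$ and considers the lines through $O$ that meet the interior of $C$, with both orientations. The expected number of cusps is then two, and \eqref{eq:main} confirms this.

Indeed, the rays in question are those with $\lambda(t)>0$. Formula \eqref{eq:main} holds for them, and $s_1'\ne0$ because $O\notin C$. By \eqref{eq:sin}, $\lambda$ is a constant plus a sinusoid of period $\pi$. It takes both signs, since some lines through $O$ miss $C$. Its only critical points with $\lambda>0$ are therefore its two maxima, which are non-degenerate. So, for every $n\ge1$, the reflected rays envelop a curve with exactly two cusps, both ordinary.

\end{document}
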